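\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Exact realization of Novikov complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a controlled 1-connected cohomology class on a closed manifold of dimension $n\geq6$. Sch\"utz showed that every complex of the right simple homotopy type, concentrated in degrees $2$ to $n-2$, can be approximated by Novikov complexes. We determine which of these complexes are realized exactly. The answer restricts the supports of the series involved and puts no bound on their coefficients. For $n\geq5$ we also determine all Novikov complexes of a fixed Morse form without critical points of index $0,1,n-1,n$. It follows that every integral power series with constant term $1$ is an incidence coefficient on $S^1\times S^4$. Thus Novikov's exponential growth conjecture is false for smooth transverse gradients.
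\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth $n$-manifold with fundamental group $G$, and let $\alpha\in H^1(M;\R)$ be a nonzero class with period homomorphism $\chi:G\to\R$. A Morse form $\omega$ representing $\alpha$ and a transverse $\omega$-gradient $v$ determine the Novikov complex $C_*(\omega,v)$, a based free complex over the Novikov ring $\Lambda=\widehat{\Z G}_\chi$. There is a natural simple chain homotopy equivalence $\varphi_v:C^\Delta_*\to C_*(\omega,v)$, where $C^\Delta_*$ is the simplicial complex of the universal cover $\tilde M$ with coefficients extended to $\Lambda$.

The realization problem asks which complexes of this simple homotopy type come from a pair $(\omega,v)$. After work of Farber \cite{farber}, Latour \cite{latour} and Pajitnov \cite{pajsur}, Sch\"utz solved it up to a small error.

\begin{theo}[{\cite[Th.~1.2]{schuetz}}]\label{old}
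Suppose $n\geq6$ and $\alpha$ is $CC^1$. Let $D_*$ be a finitely generated based free $\Lambda$ complex, concentrated in degrees $2,\dots,n-2$ and simple homotopy equivalent to $C^\Delta_*$. For every $L<0$ there are a pair $(\omega,v)$ and a chain isomorphism $D_*\to C_*(\omega,v)$ with matrices $I-A_i$, where $\|A_i\|<e^L$.
\end{theo}

So any finite part of the series in $D_*$ can be prescribed. Much less is known about their tails. Pajitnov \cite{pajrat} proved that the series are rational for $C^0$-generic gradients of a circle valued function, and in \cite{pajcon} he gave examples with arbitrarily small radius of convergence. Laudenbach and Moraga Ferr\'andiz \cite{laumor} obtained infinite series from homoclinic bifurcations. Harvey and Minervini \cite{harmin} and Pajitnov \cite{pajcon} showed that the Novikov complex is defined over subrings of $\Lambda$ given by cones in a free abelian quotient of $G$. We need the following finer, noncommutative version of their rings.

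\begin{defi}
A series $\lambda\in\Lambda$ is \emph{conical} if there is a finite set $S\subset\chi^{-1}((-\infty,0))$ such that all but finitely many elements of its support are products of elements of $S$. A based complex or a map is conical if its matrix entries are.
\end{defi}

Call a complex \emph{elementary} if it is a finite sum of complexes $\Lambda\xrightarrow{1}\Lambda$ lying in degrees $2,\dots,n-2$. Our main result is the following.

\begin{theo}\label{main}
Let $D_*$ be a finitely generated based free $\Lambda$ complex concentrated in degrees $2,\dots,n-2$. Consider the condition
\begin{itemize}
\item[$(*)$] $D_*$ is conical and there is a conical simple chain homotopy equivalence $\theta:C^\Delta_*\to D_*$.
\end{itemize}
\begin{enumerate}
\item If $n\geq6$ and $\alpha$ is $CC^1$, then $D_*=C_*(\omega,v)$ for some Morse form $\omega$ representing $\alpha$ and some transverse $\omega$-gradient $v$ if and only if $(*)$ holds. For any $\theta$ as in $(*)$ we can arrange $\varphi_v\simeq\theta$.
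\item If $n\geq5$ and $\alpha$ is $CC^0$, then $D_*\oplus E_*$ is such a Novikov complex for some elementary $E_*$ if and only if $(*)$ holds.
\end{enumerate}
\end{theo}

By Damian \cite{damian}, $CC^1$ cannot be omitted in (1), even for $D_*=0$. The condition $CC^0$ in (2) is necessary by (S1) below.

\begin{coro}\label{cyclic}
In Theorem \ref{old} one can take all $A_i=0$ for every $D_*$ if and only if $G$ is virtually cyclic.
\end{coro}

The geometric input is a description of how the complex depends on the gradient. Call $\omega$ \emph{reduced} if it has no critical points of index $0,1,n-1,n$, and let $df$ be its pullback to $\tilde M$. A degree preserving module endomorphism $A$ of $C_*(\omega,w)$ is \emph{descending} if, for critical points $x,y$ of $f$, the point $y$ occurs in $A(x)$ only when $f(y)<f(x)$. Then $I-A$ is invertible. We write $\psi_{w,v}:C_*(\omega,w)\to C_*(\omega,v)$ for the comparison map recalled in (S2).

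\begin{theo}\label{slide}
Let $n\geq5$, let $\omega$ be reduced and let $w$ be a transverse $\omega$-gradient. For every conical descending $A$ there is a transverse $\omega$-gradient $v$, all of whose closed orbits are hyperbolic, such that $\psi_{w,v}=I-A$. In particular
\[\partial^v=(I-A)\circ\partial^w\circ(I-A)^{-1}.\]
Conversely, the boundary of every transverse $\omega$-gradient has this form.
\end{theo}

Novikov conjectured that the coefficients of the series in $\partial^v$ grow at most exponentially, see \cite{arnold,pajrat}. Burghelea and Haller \cite{burhal} state the conjecture for all smooth transverse gradients with nondegenerate closed orbits. In this form it fails.

\begin{coro}\label{growth}
Let $n\geq5$, let $\alpha$ be $CC^0$, let $t\in G$ satisfy $\chi(t)<0$, and let $a_1,a_2,\dots$ be arbitrary integers. There are a Morse form representing $\alpha$, critical points $p,q$ of index $3,2$, and a transverse gradient with hyperbolic closed orbits, whose incidence coefficient is $[p:q]=1+\sum_{k\geq1}a_kt^k$. On $S^1\times S^{n-1}$ we can take $p$ and $q$ to be the only critical points.
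\end{coro}

We also get an exact form of \cite[Th.~1.3]{schuetz}, under weaker hypotheses.

\begin{coro}\label{torsion}
Let $n\geq5$ and let $\alpha$ be $CC^0$. The classes $\tau(\varphi_v)\in K_1(\Lambda)/\langle\pm g\rangle$, taken over all pairs $(\omega,v)$, are precisely the classes $\tau(1-b)$ with $b$ conical and $\|b\|<1$.
\end{coro}

As in \cite{schuetz}, we do not treat complexes with generators in degrees $0,1,n-1,n$. Our gradients are $C^\infty$ but highly nongeneric, so the versions of Novikov's conjecture for generic or analytic data are not decided here.

To prove Theorem \ref{slide} we perform infinitely many handle slides. A horseshoe in the sense of Smale \cite{smale} provides, for every slide that may be needed, a whole arc of trajectories between critical points of equal index. An arbitrarily small perturbation which winds around this arc performs the slide any chosen number of times. The idea of perturbing a degenerate family to force fast growth comes from work on Arnold's problems \cite{arnold}, notably by Kozlovski \cite{kozlov} and Kaloshin \cite{kalosh}. Here signed counts have to be prescribed, and each perturbation causes unwanted slides which must be corrected later. Section \ref{secgraph} constructs a finite graph that accounts for all of them, and Section \ref{secrib} builds the horseshoe along this graph. Theorem \ref{slide} is proved in Section \ref{secslide}, Theorem \ref{main} in Section \ref{secmain}, and the corollaries in Section \ref{secapp}.

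\subsection*{Notation}
We follow the conventions of \cite{schuetz} and assume $n\geq5$. The ring $\Lambda$ consists of the series $\sum n_gg$ having finitely many terms with $\chi(g)\geq r$ for each $r$. The norm of a series is the maximum of $e^{\chi(g)}$ over its support, and the norm of a matrix is the largest norm of an entry. Simplicity refers to ${\rm Wh}(G;\chi)$, the quotient of $K_1(\Lambda)$ by the units $\pm g$ and $1-a$ with $\|a\|<1$. For $k=0,1$, the class $\alpha$ is $CC^k$ if for each $r>0$ there is an $r'$ such that, for all $s$, spheres of dimension at most $k$ in $f^{-1}([s-r,s+r])$ bound discs in $f^{-1}([s-r',s+r'])$.

We have $f(gx)=f(x)+\chi(g)$. Objects on $M$ and their lifts to $\tilde M$ are denoted by the same letter, and $d$ is the distance of a lifted Riemannian metric. Gradients are gradient-like fields in the sense of Milnor \cite{milnor}, so they have standard form in a Morse chart at each critical point.

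A \emph{trajectory} of $v$ means a flow line of $-v$. Those leaving a critical point $x$ fill out $W^s(x,v)$, which has dimension $\ind x$. Those converging to $y$ fill out $W^u(y,v)$. A \emph{connection} is a nonconstant trajectory between two critical points. The \emph{drop} of a path, or of a pair of points, is the amount by which $f$ decreases. We use the standard fact that trajectory segments of bounded drop have bounded diameter and subconverge, modulo $G$, to broken trajectory segments.

The following results of \cite{schuetz} will be used.
\begin{itemize}
\item[(S1)] (Prop.~4.4) The class $\alpha$ is $CC^0$ if and only if it contains a reduced form.
\item[(S2)] (App.~A) The map $\varphi_v$ counts intersections of simplices with unstable manifolds. Let $w,v$ be transverse gradients of cohomologous forms. Let $\Phi$ be a diffeomorphism of $M$, isotopic to the identity, with $\Phi W^s(x,w)$ transverse to $W^u(y,v)$ whenever $\ind x\leq\ind y$. For equal indices let $\langle x,y\rangle$ be their intersection number. Then $\psi_{w,v}(x)=\sum_y\langle x,y\rangle y$ is a chain map and $\psi_{w,v}\varphi_w\simeq\varphi_v$.
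\item[(S3)] (Lm.~3.2, applied in order of increasing index) Keeping a transverse gradient fixed, one can change $\omega$ within its class so as to lower $f$ at the lifts of one critical point by any amount, without changing $f$ at the other critical points of that index.
\item[(S4)] (Prop.~5.4) If $\omega$ is reduced and $2\leq i\leq n-3$, one can add critical points $p,q$ of index $i+1,i$, obtaining $(\omega',v')$ with $\|\partial p-q\|<1$ and $\|\psi_{v,v'}(r)-r\|<1$ for all old generators $r$.
\item[(S5)] (Th.~5.5) If $n\geq6$, $\alpha$ is $CC^1$, $\omega$ is reduced and $[p:q]=1$, one can remove $p$ and $q$, obtaining $(\omega',v')$ with $\|\psi_{v',v}(r)-r\|<1$ modulo $\Lambda p\oplus\Lambda q$ for all remaining generators $r$.
\end{itemize}

\section{Conical series}

Write $\Lambda^c$ for the set of conical series.

\begin{lem}
$\Lambda^c$ is a subring of $\Lambda$ containing $\Z G$. If $A$ is a conical square matrix with $\|A\|<1$, then $I-A$ is invertible over $\Lambda^c$.
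\end{lem}
\begin{proof}
Let $S^+$ be the semigroup generated by $S$. Given $g\in G$, choose $m$ with $\chi(g)+m\max_S\chi<0$. The equation $gs_1\cdots s_l=(gs_1\cdots s_m)s_{m+1}\cdots s_l$ shows that series supported in $gS^+$ are conical, and the same holds for $S^+g$. A conical series is an element of $\Z G$ plus a series supported in some $S^+$, so $\Lambda^c$ is a ring. If $\|A\|<1$, we can enlarge $S$ until all entries of $A$ are supported in $S^+$. Then so are those of $\sum_{k\geq1}A^k$.
\end{proof}

A \emph{$(c,C)$-chain} is a sequence $z_0,\dots,z_m$ in $\tilde M$ with $m\geq1$, $f(z_{j-1})-f(z_j)\geq c$ and $d(z_{j-1},z_j)\leq C$ for all $j$.

\begin{lem}\label{chains}
Fix $x,y\in\tilde M$. A series $\lambda\in\Lambda$ is conical if and only if there are $c,C>0$ such that, for all but finitely many $g$ in its support, a $(c,C)$-chain runs from $x$ to $gy$.
\end{lem}
\begin{proof}
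If $g=s_1\cdots s_m$, the points $s_1\cdots s_jx$ form a chain from $x$ to $gx$ with constants depending only on $S$. For large $m$ we may replace $gx$ by $gy$ after omitting a bounded number of the preceding points.

Conversely, take a compact set $K\ni x,y$ whose translates cover $\tilde M$. Chains with boundedly many steps account for finitely many $g$. In a longer chain we merge boundedly many steps at a time, until each drop exceeds the oscillation of $f$ on $K$. Write $z_j\in g_jK$ with $g_0=1$ and $g_m=g$. The elements $g_{j-1}^{-1}g_j$ lie in a fixed finite set, have negative $\chi$, and have product $g$.
\end{proof}

\begin{coro}\label{necess}
For every pair $(\omega,v)$, both $C_*(\omega,v)$ and $\varphi_v$ are conical.
\end{coro}
\begin{proof}
A nonzero coefficient of $gy$ requires a trajectory to $gy$ from a fixed critical point or simplex. Apart from finitely many $g$, it can be cut into pieces with drop between $1$ and $2$. These have uniformly bounded diameter, so Lemma \ref{chains} applies.
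\end{proof}

Call a matrix \emph{basic} if it is an elementary matrix over $\Lambda^c$, or is obtained from $I$ by replacing one diagonal entry by $\pm g$ or by a conical $1-a$ with $\|a\|<1$. Truncating a series approximates it arbitrarily well by elements of $\Z G$.

\begin{lem}\label{trunc}
\begin{enumerate}
\item A conical matrix $I-A$ with $\|A\|<1$ is a product of basic matrices.
\item If $F$ is conical, invertible over $\Lambda$ and has zero torsion in ${\rm Wh}(G;\chi)$, then some $F\oplus I$ is a product of basic matrices.
\item A conical chain map of finite conical complexes which is a homotopy equivalence over $\Lambda$ is one over $\Lambda^c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use Gaussian elimination. Every pivot is a conical unit $1-a$, and the remaining block keeps the form $I-A'$ with $\|A'\|<1$.

(2) Write $F\oplus I$ as a product of the analogous matrices over $\Lambda$. Truncating the factors gives a product $F'$ of basic matrices with $\|F'^{-1}(F\oplus I)-I\|<1$. Now apply (1).

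(3) Truncate a contraction of the mapping cone to get $s$ with $\partial s+s\partial=I-A$ and $\|A\|<1$. This is a chain automorphism over $\Lambda^c$, so $s(I-A)^{-1}$ is a conical contraction.
\end{proof}

\section{A graph carrying the trajectories}\label{secgraph}

Until the end of Section \ref{secslide} we fix a reduced form $\omega$ and a transverse gradient $w$. A smooth path $\gamma$ is \emph{descending} if $\omega(\dot\gamma)<0$ everywhere.

\begin{lem}\label{desc}
Let $U$ be $\tilde M$, or a round ball in a chart in which $f$ is linear, or a round ball about the origin of a Morse chart. Any regular points $a,b\in U$ with $f(a)>f(b)$ are joined by a descending path in $U$.
\end{lem}
\begin{proof}
Let $U'$ be the set of regular points of $U$. The levels of $f$ in $U'$ are connected. For the balls this holds because all indices lie between $2$ and $n-2$. In $\tilde M$ the stable and unstable manifolds form a countable family of submanifolds of codimension at least two. Two points of a level can be moved off them within the level and then joined by a path which misses them. The flow pushes this path into the level.

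The set $E$ of points reached from $a$ by descending paths is open. A path in a level can be tilted to a descending one, so $E$ is a union of levels. Hence $f(E)$ is an open interval with upper end $f(a)$. Its lower end cannot be a value of $f$ on $U'$, since a point at that level is reached from points just above it. Thus $b\in E$.
\end{proof}

Let $c,C_0>0$ be given. Choose $0<T\leq c/3$ so small that every broken $w$-trajectory segment of drop at most $3T$ has diameter at most $1/2$, contains at most one critical point and projects injectively to $M$. For a critical point $x$ define the discs
\[K_x^-=W^s(x,w)\cap\{f\geq f(x)-T\},\qquad K_x^+=W^u(x,w)\cap\{f\leq f(x)+T\},\]
and choose points $x^\pm\in\partial K_x^\pm$ equivariantly. We call these points \emph{ports}.

Let $\Gamma\subset M$ be a finite embedded directed graph with descending edges, having the ports among its vertices. Denote by $\Pi$ the set of pairs $(x,y)$ of critical points of $f$ such that a directed path in the lift of $\Gamma$ runs from $x^-$ to $y^+$. Let $N_\varepsilon$ be the open $\varepsilon$-neighborhood of $\Gamma$. An \emph{$\varepsilon$-path} from $x$ to $y$ is a piecewise smooth descending curve $\gamma:\R\to\tilde M$ with limits $x$ and $y$ which satisfies $|\dot\gamma+w|\leq\varepsilon|w|$ outside $N_\varepsilon$. Inside $N_\varepsilon$ it may be any descending curve.

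\begin{prop}\label{graph}
One can choose $\Gamma$, disjoint from the critical points, and $\varepsilon>0$ such that:
\begin{enumerate}
\item $\Gamma\cap K_x^\pm=\{x^\pm\}$. The only edge at $x^-$ leaves it, and the only edge at $x^+$ enters it.
\item If a $(c,C_0)$-chain runs from $x$ to $y$, then $(x,y)\in\Pi$.
\item If an $\varepsilon$-path runs from $x$ to $y$, then $(x,y)\in\Pi$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: Construction of $\Gamma$.} Cover $\tilde M$ by the translates of finitely many open balls as in Lemma \ref{desc}, each of diameter less than $1$ and with oscillation of $f$ less than $T/10$. Call them \emph{small balls}. Write $a\succ b$ if $f(a)>f(b)$ and some small ball contains both points. This relation is open. Put $C=C_0+2$.

The pairs $(z,z')$ with drop at least $T/2$ and $d(z,z')\leq C+6$ form a set which is compact modulo $G$. For each such pair, Lemma \ref{desc} gives regular points with $z\succ z_1\succ\dots\succ z_m\succ z'$, and the same points serve for all nearby pairs. So there is a set $V$ of regular points, consisting of finitely many $G$-orbits, from which the $z_j$ can be taken for every pair. Enlarge $V$ so that it meets each small ball and contains points $\hat x^\pm$ with $x^-\succ\hat x^-$ and $\hat x^+\succ x^+$. All these properties survive small moves of $V$.

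The vertices of $\Gamma$ are the ports and the points of $V$. Equivariantly, for each relation $a\succ b$ in $V$, and for the relations $x^-\succ\hat x^-$ and $\hat x^+\succ x^+$, we take as an edge a descending arc in a small ball. Put $V$ and the edges in general position. Then $\Gamma$ embeds in $M$ and:
\begin{itemize}
\item[(a)] no nonconstant unbroken $w$-trajectory segment of drop at most $T$ has both ends on $\Gamma$;
\item[(b)] the part of $W^s(x,w)$ within drop $2T$ of $x$ meets $\Gamma$ only in $x^-$, and likewise for $W^u(x,w)$ and $x^+$.
\end{itemize}
Indeed, the pairs of points joined by a segment as in (a) have codimension $n-1>2$ in $M\times M$, and the discs in (b) have codimension at least two. The ports themselves cause no violation, by the choice of $T$. This gives (1).

Write $a\approx z$ if $d(a,z)\leq3$ and $|f(a)-f(z)|\leq T/4$. Every point $z$ has a vertex $a\in V$ with $a\approx z$. Replacing the points of a chain by such vertices gives:
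\begin{itemize}
\item[(c)] if a $(T,C)$-chain runs from $z$ to $z'$, and $a,b\in V$ satisfy $a\approx z$ and $b\approx z'$, then a directed path runs from $a$ to $b$.
\end{itemize}
In a $(c,C_0)$-chain from $x$ to $y$, replace the ends by $x^-$ and $y^+$. The result is a $(T,C)$-chain. Since $\hat x^-\approx x^-$ and $\hat y^+\approx y^+$, we get (2).

\textbf{Step 2: Paths near $\Gamma$.} Choose a neighborhood $N$ of $\Gamma$ made of disjoint balls $B_a$ about the vertices and disjoint tubes about the remaining parts of the edges. We require that the tube of an edge $a\to b$ meets only the balls $B_a$ and $B_b$, that these three sets lie in one small ball, and that $\inf_{B_a}f>\sup_{B_b}f$.

A descending path in $N$ then visits the balls of the successive vertices of a directed path. If the first or last of these vertices is a port, replace it by its neighbor in $V$. If no ball is visited, take an end in $V$ of the edge whose tube contains the path. This shows:
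\begin{itemize}
\item[(d)] for a descending path in $N$ from $z$ to $z'$ there is a directed path, possibly constant, from some $a\approx z$ to some $b\approx z'$, with $a,b\in V$. If $z\in B_{x^-}$ we can take $a=\hat x^-$, and if $z'\in B_{y^+}$ we can take $b=\hat y^+$.
\end{itemize}

\textbf{Step 3: Paths away from $\Gamma$.} Consider segments of $\varepsilon$-paths which lie outside $N_\varepsilon$ and have drop at most $3T$. Parametrized by $f$, they are uniformly H\"older continuous with exponent $1/2$, because the critical points are nondegenerate. As $\varepsilon\to0$ they therefore subconverge, modulo $G$, to broken $w$-trajectory segments. By (b), a limit which has both ends on $\Gamma$ and contains a critical point has drop at least $2T$. Using (a) and (b), we can choose $\varepsilon$ such that $\overline{N_\varepsilon}\subset N$ and every such segment has the following properties.
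\begin{itemize}
\item[(e)] It has diameter at most $1$ and does not join two critical points.
\item[(f)] If both ends are in $\overline{N_\varepsilon}$ and the drop is at most $T$, it lies in $N$.
\item[(g)] If it runs from a critical point $x$ to $\overline{N_\varepsilon}$ with drop at most $2T$, it ends in $B_{x^-}$. The dual statement also holds.
\end{itemize}

Now take an $\varepsilon$-path from $x$ to $y$. By (f) it consists of descending paths in $N$, separated by finitely many excursions outside $N_\varepsilon$ of drop greater than $T$, together with an initial and a final excursion. An excursion of drop at least $T$ can be cut into pieces with drop in $[T,2T]$, so by (e) it yields a $(T,C)$-chain. By (c) and (d) the corresponding directed paths fit together.

The initial excursion either ends in $B_{x^-}$, where (d) lets us start at $\hat x^-$, or has drop greater than $2T$. In the second case its point $z$ at drop $T$ satisfies $\hat x^-\approx z$, and (c) applies to the remainder. The final excursion is treated in the same way. If the path misses $\overline{N_\varepsilon}$, its drop exceeds $3T$ by (e), and we cut off a piece of drop $T$ at each end. In all cases we obtain a directed path from $x^-$ to $y^+$.
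\end{proof}

Only finitely many $G$-orbits in $\Pi$ have drop below a given bound. List the orbits as $\pi_1,\pi_2,\dots$ in order of nondecreasing drop. We write $\pi_k=(x,y)$ for a representative.

\section{Ribbons of connections}\label{secrib}

\begin{prop}\label{ribbons}
There are an $\omega$-gradient $v_0$, equal to $w$ outside $N_\varepsilon$ and near all discs $K_x^\pm$, and compact sets $R_k\subset M$ with the following properties.
\begin{enumerate}
\item $R_k$ is empty unless the points of $\pi_k=(x,y)$ have the same index $i$. In that case $R_k$ is the closure of a compact arc of connections from $x$ to $y$. It crosses a flow box, lying just above $x^-$, with coordinates
\[(s,\xi,\eta,\zeta,t)\in[-4,4]\times\R^{i-2}\times\R^{n-i-2}\times\mathbb C\times[-3,3],\]
where $(\xi,\eta,\zeta)$ is near $0$. In this box $-v_0=-w$ is a positive constant multiple of $\partial_t$, and
\[W^s(x,v_0)=W^s(x,w)=\{\eta=0,\ \zeta=0\},\qquad W^u(y,v_0)=\{\xi=0,\ \zeta=0\}.\]
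The set $R_k$ meets the box in $\{\xi=0,\ \eta=0,\ \zeta=0\}\subset K_x^-$.
\item Let $Z_k$ be the union of the critical points and the closure of $\bigcup_{j>k}R_j$. Then $Z_k$ contains no connection belonging to $\pi_1,\dots,\pi_k$, and all closed orbits in $Z_k$ are hyperbolic.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q=[-1,1]^{n-1}$, with points $z=(z_1,z_2,z')$. For each vertex $a$ embed a very small copy $Q_a$ of $Q$, centered at $a$, in the level through $a$. If $\ind x=i$, choose the coordinates at the ports so that the discs $K_x^\pm$ meet the cubes in the coordinate planes with these directions:
\[
\begin{array}{c|c|c}
 &K_x^-\cap Q_{x^-}&K_x^+\cap Q_{x^+}\\ \hline
i\leq n-3&\{1\}\cup\{3,\dots,i\}&\{1,2\}\cup\{i+1,\dots,n-3\}\\
i=n-2&\{1,\dots,n-3\}&\{2\}
\end{array}
\]
For the edges $e$ of $\Gamma$ choose disjoint closed intervals $I_e\subset(-1,1)$ and affine bijections $\lambda_e,\mu_e:[-1,1]\to I_e$. For $e:a\to b$ put
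\[\iota_e^0(z)=(\lambda_e(z_1),z_2,z')\in Q_a,\qquad\iota_e^1(z)=(z_1,\mu_e(z_2),z'/2)\in Q_b.\]
The discs $\iota^0_e(Q)$ are pairwise disjoint, and so are the discs $\iota^1_e(Q)$.

We join $\iota_e^0$ to $\iota_e^1$ by a \emph{pipe}, that is, a level preserving embedding of $Q\times[f(b),f(a)]$ in $N_\varepsilon$. At each end, follow $w$ for a short time and then shrink the disc towards its center. Join the two centers by a descending arc near $e$. By general position these arcs can be taken disjoint in $M$. Then carry the shrunken disc along the arc. By uniqueness of discs up to isotopy, the two ends can be matched provided their orientations agree, and we ensure this by choosing $\mu_e$ increasing or decreasing.

The pipes meet one another, the cubes and the discs $K_x^\pm$ only in their end faces. They carry a descending vector field which equals $-w$ near these faces. Extend it by a partition of unity to a field $-v_0$, where $v_0$ is an $\omega$-gradient equal to $w$ outside $N_\varepsilon$ and near the discs $K_x^\pm$.

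Let $\pi_k=(x,y)$ have equal indices, and choose a directed path $e_1,\dots,e_r$ from $x^-$ to $y^+$. The flow through its pipes maps a slab $I\times[-1,1]^{n-2}\subset Q_{x^-}$ into $Q_{y^+}$ by
\begin{equation}\label{return}
z\longmapsto(\lambda^{-1}(z_1),\ \mu(z_2),\ 2^{-r}z'),
\end{equation}
where $\lambda=\lambda_{e_1}\cdots\lambda_{e_r}$, $I=\lambda([-1,1])$ and $\mu=\mu_{e_r}\cdots\mu_{e_1}$. By the table, $W^s(x,v_0)$ and $W^u(y,v_0)$ meet this slab in affine subspaces which intersect in a segment. The segment has direction $1$ if $i\leq n-3$, and direction $2$ if $i=n-2$. Both subspaces lie in $\{z_{n-2}=z_{n-1}=0\}$. Let $R_k$ be the closure of the union of the trajectories through a compact interval inside this segment. Affine coordinates with $\zeta=z_{n-2}+\sqrt{-1}\,z_{n-1}$, carried a short way up along $w$, give the box in (1).

The set $Z_k$ is invariant and lies in the compact union $P$ of the pipes and the discs $K_x^\pm$. Suppose it contains a connection from $x$ to $y$. At points of this connection close to $x$ or $y$, the set $P$ coincides locally with $K_x^-$ or $K_y^+$ respectively. Hence every trajectory in $P$ which passes close to the connection also runs from $x$ to $y$. So $(x,y)$ is one of the $\pi_j$ with $j>k$. Finally, a closed orbit in $P$ follows a cycle of $\Gamma$. Its linearized return map has the form \eqref{return}, which is hyperbolic.
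\end{proof}

\section{Changing the gradient}\label{secslide}

Let $A$ be conical and descending, and let $m(x,y)$ be the coefficient of $y$ in $-A(x)$. By Lemma \ref{chains} there are $c,C_0$ such that every pair with $m(x,y)\neq0$ is joined by a $(c,C_0)$-chain. Here the finitely many exceptional orbits are covered by one-step chains, after decreasing $c$ and increasing $C_0$. Apply Propositions \ref{graph} and \ref{ribbons} with these constants. Then $m$ vanishes outside $\Pi$.

Let $B$ be a union of small closed Morse balls on which $v_0=w$, disjoint from the flow boxes. Consider the pairs $(v,\Phi)$, where $v$ is a vector field equal to $w$ on $B$ and $\Phi$ is a diffeomorphism fixing the critical points. They form a completely metrizable space in the $C^\infty$ topology.

We work in a closed neighborhood of $(v_0,\id)$. We take it so small that $v$ is an $\omega$-gradient, $|v-w|\leq\varepsilon|w|$ outside $N_\varepsilon$, and $\Phi_*w$ increases $f$ away from the critical points and satisfies $|\Phi_*w-w|\leq\varepsilon|w|$.

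A \emph{link} from $x$ to $y\neq x$ is a point of $\Phi W^s(x,w)\cap W^u(y,v)$. A link gives an $\varepsilon$-path from $x$ to $y$, and so does a connection of $v$. By Proposition \ref{graph}, \emph{links and connections occur only for pairs in $\Pi$}. Also $\Phi W^s(x,w)$ meets $W^u(x,v)$ only at $x$, transversely and with sign $+1$.

Call $(v,\Phi)$ \emph{$k$-good} if the closed orbits of $v$ of period at most $k$ are hyperbolic and, for each $\pi_j=(x,y)$ with $j\leq k$, the following hold.
\begin{enumerate}
\item[(G1)] If $\ind x\leq\ind y$, there is no connection from $x$ to $y$.
\item[(G2)] If $\ind x<\ind y$, there is no link from $x$ to $y$. If the indices are equal, the links are finitely many transverse intersections and $\langle x,y\rangle=m(x,y)$.
\item[(G3)] The manifolds $W^s(x,v)$ and $W^u(y,v)$ are transverse along every connection which takes time at most $k$ between the ball at $x$ and the ball at $y$.
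\end{enumerate}
If the list of the $\pi_j$ is finite, these conditions refer to its members only.

\begin{lem}\label{compact}
Let $(v,\Phi)$ be $(k-1)$-good, let $(v_l,\Phi_l)\to(v,\Phi)$, and let $\pi_k=(x,y)$ with $\ind x\leq\ind y$. A sequence of connections of $v_l$ from $x$ to $y$ subconverges to an unbroken connection of $v$. A sequence of links subconverges to a link or to $x$, and the latter can happen only if $v$ has a connection from $x$ to $y$. Moreover, being $k$-good is an open condition.
\end{lem}
\begin{proof}
The paths given by links subconverge to a broken path. It consists of connections of $\Phi_*w$, then possibly the path of one link, then connections of $v$. If there are two or more pieces, each has smaller drop than $\pi_k$ and so belongs to some $\pi_j$ with $j<k$. The index strictly decreases along connections of $\Phi_*w$, as $w$ is transverse. It strictly decreases along those of $v$ by (G1), and it does not increase along a link by (G2). This contradicts $\ind x\leq\ind y$.

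So there is just one piece, and it is not a connection of $\Phi_*w$. This proves the claim for links, and the argument for connections is the same. Openness of (G1) and (G2) follows by induction on $j$. The other two conditions are transversality conditions on compact sets.
\end{proof}

We use the Kupka--Smale theorem in the following local form. If $O\subset M-B$ is open, there are arbitrarily small perturbations of $v$, vanishing outside $O$, for which all connections meeting $O$ are transverse and all closed orbits meeting $O$ are hyperbolic. The usual proof \cite{peixoto} gives this, since the perturbations needed for an orbit can be supported near any chosen point of it.

Put $Y_k=Z_k\cap\bigcup_xK_x^-$. This set contains the critical points.

\begin{prop}\label{step}
Suppose $(v,\Phi)$ is $(k-1)$-good, $v=v_0$ near $Z_{k-1}$ and $\Phi=\id$ near $Y_{k-1}$. Then there are $k$-good pairs arbitrarily close to $(v,\Phi)$ whose field equals $v_0$ near $Z_k$ and whose diffeomorphism is the identity near $Y_k$.
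\end{prop}
\begin{proof}
Let $\pi_k=(x,y)$. We make four perturbations, each small enough to preserve the open conditions already obtained, and keep the name $(v,\Phi)$ throughout. If $R_k$ is empty, we omit Steps 1 and 4 and put $R'=L=\emptyset$.

\textbf{Step 1: Isolating part of the ribbon.} By Proposition \ref{ribbons}(2), $R_k$ meets $Z_k$ only in critical points. Shrink the box in the $(\xi,\eta,\zeta)$ directions so that it embeds in $M-Z_k$, and so that $v=v_0$ and $\Phi=\id$ on it. Shrink it further so that trajectories leaving it follow the ribbon, forwards to the ball at $y$ and backwards to the ball at $x$, inside the region where $v=v_0$ and without meeting a translate of the box. Then the formulas of Proposition \ref{ribbons}(1) hold for $v$, and they remain valid at the entrance and exit of the box when we perturb $v$ inside it.

Choose a smooth function $\sigma(t)$ with $\sigma=0$ for $t\leq-1$, $\sigma=1$ for $t\geq1$, and $\sigma'>0$ in between. Let $\kappa(\xi,\eta,\zeta)$ be a cutoff function equal to $1$ near $0$. Given a small function $\phi:(-4,4)\to\mathbb C$ with compact support, change the $\zeta$-component of $v$ so that trajectories in the box satisfy
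\[d\zeta/dt=\kappa\,\sigma'(t)\,\phi(s).\]
Near $\xi=0$, $\eta=0$ we then have
\[W^s(x,v)=\{\eta=0,\ \zeta=\sigma(t)\phi(s)\},\qquad W^u(y,v)=\{\xi=0,\ \zeta=(\sigma(t)-1)\phi(s)\}.\]
Also compose $\Phi$ with a small diffeomorphism, supported in the box and moving only $\zeta$, which is the identity for $t\leq-1$ and gives
\[\Phi W^s(x,w)=\{\eta=0,\ \zeta=\delta\sigma(t)\}\qquad\text{for }|s|\leq3,\ t\leq2\text{ and }\xi\text{ near }0,\]
with some $\delta>0$. In this region the connections and links from $x$ to $y$ lie in $\{\xi=0,\ \eta=0\}$. The connections are given by $\phi(s)=0$, and the links by
\begin{equation}\label{link}
\delta\sigma(t)+(1-\sigma(t))\phi(s)=0.
\end{equation}

Take $\phi=\phi_0\geq0$, with $\phi_0=0$ on $[-1,1]$ and $\phi_0>0$ for $1<|s|\leq3$. Let $R'$ be the subribbon over $|s|\leq1$, and let $L$ be the part of $R'$ between $x$ and $t=-1$. Every connection from $x$ to $y$ close to $R'$ lies in $R'$. By \eqref{link}, the links in the above region are exactly the points of $L$ in it.

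\textbf{Step 2: General position for $v$.} Let $O$ be the complement of the union of $B$ and a small closed neighborhood of the invariant set $Z_k\cup R'$. We claim that, if the neighborhood is small enough, every connection belonging to $\pi_1,\dots,\pi_k$ meets $O$ or lies in $R'$.

Otherwise we get a limiting broken connection in $B\cup Z_k\cup R'$. Each of its pieces leaves $B$, and hence lies in $Z_k\cup R'$ by invariance. Each piece belongs to some $\pi_j$ with $j\leq k$. By Proposition \ref{ribbons}(2) the limit is therefore a single connection in $R'$. This contradicts the isolation obtained in Step 1.

In the same way, closed orbits of period at most $k$ which miss $O$ are close to closed orbits in $Z_k$, and so are hyperbolic. Now apply the Kupka--Smale theorem in $O$. An orbit of the new field which misses $O$ is an orbit of the old one. We obtain hyperbolicity up to period $k$, and transversality of all connections belonging to $\pi_1,\dots,\pi_k$ outside $R'$. In particular, if $\ind x\leq\ind y$, every connection from $x$ to $y$ now lies in $R'$. If $\ind x>\ind y$, the proof is complete.

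\textbf{Step 3: General position for $\Phi$.} Let $\mathcal L$ be the set of links from $x$ to $y$ which are not in $L$. Near $x$, and near the part of $L$ above the box, we have $\Phi=\id$ and $v=w$. A link there lies on a connection from $x$ to $y$, hence in $L$. By Step 1 and Lemma \ref{compact}, the set $\mathcal L$ is compact.

The image of $\mathcal L$ in $M$ misses $Y_k$ and $\overline L$. Indeed, $\Phi$ is the identity on these sets, so a link over them lies in $K_x^-$. The trajectory through it is then a connection from $x$ to $y$ contained in $Z_k$ or $R'$. The first case is impossible, and in the second the link belongs to $L$.

By the transversality theorem we can perturb $\Phi$ near the image of $\mathcal L$, keeping it fixed near $Y_k\cup\overline L$, so that all links outside $L$ are transverse. If $\ind x<\ind y$, none remain and the proof is complete. If the indices are equal, finitely many remain. Let $m_0$ be the sum of their signs.

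\textbf{Step 4: Winding.} The model of Step 1 is still valid near $R'$ for $v$, and near $\overline L$ for $\Phi$. Let $\ell$ be an integer. Choose a smooth function $\vartheta$ with $\vartheta(s)=0$ for $s\leq-1$ and $\vartheta(s)=2\pi\ell$ for $s\geq1$, having nonzero derivative in between if $\ell\neq0$, and put $\vartheta=0$ if $\ell=0$. Let $\beta\geq0$ equal $1$ on $[-1,1]$ and be supported very close to this interval. Replace $\phi_0$ by
\[\phi=\phi_0+\rho\,\beta\,e^{\sqrt{-1}\,\vartheta},\qquad\rho>0.\]
For the added term we use a cutoff thinner than $\kappa$, so that it is supported where the model is valid. For each fixed $\ell$, this perturbation tends to zero in the $C^\infty$ topology as $\rho\to0$.

The function $\phi$ has no zeros in $[-3,3]$. By Lemma \ref{compact}, for small $\rho$ there is thus no connection from $x$ to $y$. The same lemma shows that the links consist of the continuations of those in Step 3, with total sign $m_0$, and of links close to $\overline L$. The latter cannot lie above the box, where they would give connections. So they are the solutions of \eqref{link}.

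Equation \eqref{link} has one solution for each $s$ with $\phi(s)$ real and negative, namely the $t$ with $\sigma(t)=|\phi(s)|/(\delta+|\phi(s)|)$, and it has no others. At such a solution, the $t$-derivative of the left side is real and positive, and the $s$-derivative has imaginary part $(1-\sigma(t))\operatorname{Im}\phi'(s)\neq0$. So there are $|\ell|$ such links, all transverse, and their signs add up to $\pm\ell$. The sign $\pm$ depends only on the orientations in the box. Hence $\langle x,y\rangle=m_0\pm\ell$.

We first choose $\ell$ with $m_0\pm\ell=m(x,y)$, and then take $\rho$ small. The resulting pair is $k$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slide}]
Start with $(v_0,\id)$ and apply Proposition \ref{step} repeatedly. By openness we can choose nested closed balls, with radii tending to zero, such that the $k$-th ball consists of $k$-good pairs. Their common point $(v,\Phi)$ is $k$-good for all $k$.

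Pairs outside $\Pi$ have no connections or links. So $v$ is transverse, its closed orbits are hyperbolic, and $\Phi$ satisfies the condition in (S2). We have $\langle x,x\rangle=1$ and $\langle x,y\rangle=m(x,y)$ for $x\neq y$, which means $\psi_{w,v}=I-A$.

For the converse let $v$ be any transverse $\omega$-gradient. The Hessian of $f$ at $x$ is negative on the tangent space of $W^s(x,w)$ and positive on that of $W^u(x,v)$, so these manifolds are transverse at $x$. We can therefore take $\Phi$ in (S2) to fix the critical points and to be $C^2$-close to the identity. Choose orientations so that $\langle x,x\rangle=1$. Every link then gives a descending path made of two trajectory segments. Thus $\psi_{w,v}=I-A$ with $A$ descending, and $A$ is conical by the argument of Corollary \ref{necess}.
\end{proof}

\section{The simple homotopy type over the conical ring}\label{secmain}

A \emph{marked complex} is a pair $(D_*,\theta)$ as in $(*)$, with $D_*$ concentrated in degrees $2,\dots,n-2$. Call it \emph{realizable} if $D_*=C_*(\omega,v)$ and $\theta\simeq\varphi_v$ for some pair $(\omega,v)$ and some choice of lifts and orientations. We show that realizability survives changes of basis, stabilization and destabilization.

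\begin{lem}\label{basis}
Let $(D_*,\theta)$ be realizable and let $F:D_*\to D'_*$ be a chain isomorphism whose matrices are products of basic matrices. Then $(D'_*,F\theta)$ is realizable.
\end{lem}
\begin{proof}
It suffices to treat one basic matrix. An entry $\pm g$ amounts to changing a lift and an orientation. If $F$ multiplies a generator by $1-a$, then $I-F$ is descending. If $F(p)=p+\lambda q$, then $I-F$ becomes descending once $q$ has been lowered far enough by (S3), and this changes neither the complex nor $\varphi_v$. In these two cases Theorem \ref{slide} and (S2) give the result.
\end{proof}

The next lemma turns approximate realizations into exact ones.

\begin{lem}\label{correct}
Let $(D_*,\theta)$ be a marked complex. Suppose there is a chain isomorphism $F=I-A:C_*(\omega,w)\to D_*$ over $\Lambda$ with $\|A\|<1$ and $F\varphi_w\simeq\theta$. Then $(D_*,\theta)$ is realizable.
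\end{lem}
\begin{proof}
By Corollary \ref{necess} and Lemma \ref{trunc}(3), $\varphi_w$ has a conical homotopy inverse $\bar\varphi$. So $F=\theta\bar\varphi+\partial h+h\partial$ for some $h$ over $\Lambda$. Truncating $h$ gives a conical chain map $F'\simeq F$ with $\|F'-F\|<1$. Its matrices are products of basic ones by Lemma \ref{trunc}(1). Now apply Lemma \ref{basis}.
\end{proof}

\begin{lem}\label{stab}
Let $(D_*,\theta)$ be a marked complex, $E_*$ an elementary complex and $j:D_*\to D_*\oplus E_*$ the inclusion. If $(D_*,\theta)$ is realizable, so is $(D_*\oplus E_*,j\theta)$. The converse holds if $n\geq6$ and $\alpha$ is $CC^1$.
\end{lem}
\begin{proof}
We may assume that $E_*$ has two generators $p,q$ with $\partial p=q$. If $D_*=C_*(\omega,v)$, apply (S4). Define a chain map $H:D_*\oplus E_*\to C_*(\omega',v')$ by $\psi_{v,v'}$ on $D_*$, together with $H(p)=p$ and $H(q)=\partial p$. Then $\|H-I\|<1$ and $Hj\theta\simeq\varphi_{v'}$, so Lemma \ref{correct} applies to $H^{-1}$.

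If $D_*\oplus E_*=C_*(\omega,v)$ and $\varphi_v\simeq j\theta$, apply (S5). Let $F:C_*(\omega',v')\to D_*$ be $\psi_{v',v}$ followed by the projection. Then $\|F-I\|<1$ and $F\varphi_{v'}\simeq\theta$, so Lemma \ref{correct} applies again.
\end{proof}

It remains to carry out a standard argument of simple homotopy theory over $\Lambda^c$, staying within our range of degrees.

\begin{lem}\label{algebra}
Let $\theta:C_*\to D_*$ be a conical simple equivalence of conical complexes concentrated in degrees $2,\dots,n-2$. There are elementary complexes $E_*,E'_*$ and a chain isomorphism $F:C_*\oplus E_*\to D_*\oplus E'_*$ whose matrices are products of basic matrices and whose component $C_*\to D_*$ is $\theta$.
\end{lem}
\begin{proof}
We work over $\Lambda^c$, where $\theta$ is an equivalence by Lemma \ref{trunc}(3). Let $E_*$ be the sum of the complexes $D_i\xrightarrow{1}D_i$ in degrees $i,i-1$, for $3\leq i\leq n-2$. Map each of them to $D_*$ by the identity and $\partial$. Together with $\theta$ this gives an equivalence $C_*\oplus E_*\to D_*$. It is onto in degrees at least $3$ by construction, and in degree $2$ because $\theta$ is onto on $H_2$.

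Its kernel $E'_*$ is contractible and splits off, so we get an isomorphism $F:C_*\oplus E_*\to D_*\oplus E'_*$. The complex $E'_*$ is a sum of complexes $P\xrightarrow{1}P$ with $P$ stably free. After adding the same elementary complex to $E_*$ and $E'_*$, we can choose bases in which $E'_*$ is elementary.

For $i=n-2,\dots,3$ in turn, add to both sides an elementary complex in degrees $i,i-1$, and extend $F$ over it by the matrix $F_i^{-1}$. This makes $\tau(F_i)=0$ in ${\rm Wh}(G;\chi)$ for $i\geq3$. Since $\tau(F)=\tau(\theta)=0$, we then have $\tau(F_2)=0$ as well. Stabilize once more and use Lemma \ref{trunc}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition $(*)$ is necessary by Corollary \ref{necess}. In case (2) we compose $\varphi_v$ with the projection to $D_*$.

Now let $(D_*,\theta)$ be a marked complex. By (S1) there is a reduced form $\omega$ in $\alpha$. Choose a transverse gradient $w$, and apply Lemma \ref{algebra} to $\theta\bar\varphi:C_*(\omega,w)\to D_*$, where $\bar\varphi$ is a conical homotopy inverse of $\varphi_w$. By Lemma \ref{stab} the marked complex $(C_*(\omega,w)\oplus E_*,j\varphi_w)$ is realizable. By Lemma \ref{basis} so is $(D_*\oplus E'_*,Fj\varphi_w)$. As $E'_*$ is contractible, $Fj\varphi_w\simeq j\theta$. This proves (2), and the converse part of Lemma \ref{stab} gives (1).
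\end{proof}

\section{Realization of series and torsion}\label{secapp}

\begin{proof}[Proof of Corollary \ref{cyclic}]
If $G$ is virtually cyclic, then $\chi$ has finite kernel and cyclic image. The finitely many elements on which $\chi$ takes its largest negative value generate the semigroup $\{\chi<0\}$. Hence $\Lambda^c=\Lambda$, and Theorem \ref{main}(1) applies to every $D_*$.

Otherwise choose $t\in G$ with $\chi(t)=-c<0$. Since $\langle t\rangle$ has infinite index, each set $\chi^{-1}((-(k+1)c,-kc])$ is infinite. For $k\geq1$ pick an element $g_k$ in it of word length at least $k^2$. On the support of a conical series, word length is bounded by a linear function of $|\chi|$. So $a=\sum g_k$ is not conical. Add the complex $\Lambda\xrightarrow{1-a}\Lambda$, in degrees $3$ and $2$, to the Novikov complex of a reduced form. The sum satisfies the hypotheses of Theorem \ref{old}, but by Corollary \ref{necess} it is not a Novikov complex.
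\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
By (S1) and Lemma \ref{stab} there is a pair $(\omega,w)$, with $\omega$ reduced, having generators $p,q$ of index $3,2$ with $\partial p=q$. On $S^1\times S^{n-1}$ we start from a nonsingular form, so that there are no other critical points. The series $u=1+\sum a_kt^k$ is conical. By Theorem \ref{slide} there is a gradient $v$ for which $\psi_{w,v}$ sends $q$ to $uq$ and fixes the other generators. Then $\partial^vp=\psi_{w,v}(\partial^wp)=uq$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
By Corollary \ref{necess} and Lemma \ref{trunc}(3), $\tau(\varphi_v)$ is represented by a conical matrix. It vanishes in ${\rm Wh}(G;\chi)$, so by Lemma \ref{trunc}(2) it is the class of a product of conical units $1-a$ with $\|a\|<1$. Such units form a group, which proves that $\tau(\varphi_v)$ has the stated form.

Conversely, take a reduced $\omega$ with a critical point $q$ of index $2$, and a transverse gradient $w$. For any $u$ in this group, Theorem \ref{slide} gives a gradient $v$ such that $\psi_{w,v}$ multiplies $q$ by $u$ and fixes the other generators. By (S2) we have $\tau(\varphi_v)=\tau(\varphi_w)\pm\tau(u)$, with a fixed sign. As $u$ varies, this runs through all the stated classes.
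\end{proof}

\end{document}
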